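\documentclass[12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Distal counterexamples without commutativity]{Distal counterexamples on polynomial multiple convergence without commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

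\begin{abstract}
Let $p_1,p_2$ be non-constant integer polynomials. We prove that, unless exactly one of them is linear, the averages
$$\frac1N\sum_{n=0}^{N-1}f(T^{p_1(n)}x)g(S^{p_2(n)}x)$$
may diverge in $L^2$ with $T$ an ergodic two-point extension of any given irrational rotation and $S$ a conjugate of $T$. This provides the distal examples asked for by Huang, Shao and Ye, in every case left by the convergence theorem of Frantzikinakis and Host. When both degrees are at least $2$, the correlations can be prescribed exactly. We also characterize the injective sequences $p_1=p_2$ along which correlations can be prescribed in distal systems, and in systems of zero entropy.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\N=\{1,2,\ldots\}$, $\T=\R/\Z$, and $R_\alpha$ is the rotation of $\T$ by $\alpha$. A {\em measure preserving system} (m.p.s.) $(X,\X,\mu,T)$ is always invertible and defined on a Lebesgue probability space. A {\em conjugate} of $T$ is a map $\Psi^{-1}T\Psi$, where $\Psi$ is an automorphism of $(X,\X,\mu)$. A {\em two-point extension} of a m.p.s.\ $(Y,\Y,m,R)$ is a map
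$$R_\varphi:Y\times\{\pm1\}\to Y\times\{\pm1\},\qquad (y,z)\mapsto(Ry,\varphi(y)z),$$
where $\varphi:Y\to\{\pm1\}$ is measurable and the fibre carries the uniform measure. An ergodic extension is {\em distal} if it is reached from its base by a countable, possibly transfinite, tower of isometric extensions and inverse limits. A {\em distal system} is an ergodic distal extension of a point; see \cite{Glasner}. An ergodic two-point extension of $R_\alpha$ is distal, with a tower of height two, and has zero entropy.

For two transformations $T,S$ of the same space and $f,g\in L^\infty(\mu)$, consider the averages
\begin{equation}\label{av}
\frac1N\sum_{n=0}^{N-1}f(T^{p_1(n)}x)g(S^{p_2(n)}x).
\end{equation}
By a theorem of Walsh \cite{Walsh}, which extends that of Conze and Lesigne \cite{CL}, they converge in $L^2(\mu)$ for all integer polynomials $p_1,p_2$ if $T$ and $S$ generate a nilpotent group. Frantzikinakis and Host \cite[Theorems 1.1 and 1.3]{FH} found a case in which no relation between $T$ and $S$ is needed.

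\medskip
\noindent{\bf Theorem F-H.}
{\em Suppose that $T$ has zero entropy, $p_1(n)=n$, and $p_2\in\Z[t]$ has degree at least $2$. Then \eqref{av} converges in $L^2(\mu)$. If moreover $p_2(0)=0$ and $\mu(A)>0$, then $\mu(A\cap T^{-n}A\cap S^{-p_2(n)}A)>0$ for some $n\in\N$.}
\medskip

In the opposite direction, Huang, Shao and Ye \cite{HSY1} proved the following when $\deg p_1,\deg p_2\ge5$. For every $F\subset\N$ and $c\in(0,\frac12)$ one can find ergodic $T,S$ of zero entropy and sets $A_1,A_2$ with
\begin{equation}\label{pattern}
\mu(A_1\cap T^{-p_1(n)}A_2\cap S^{-p_2(n)}A_2)=
\begin{cases}0,& n\in F,\\ c,& n\notin F,\end{cases}
\end{equation}
for all large $n$. In particular \eqref{av} may diverge. Divergence in zero entropy was then obtained for the pair $n,n$ in \cite{Austin,HSY2,Ryz1}. Kosloff and Sanadhya \cite{KS1} obtained it for all linear pairs and all pairs of degrees at least $2$, and Ryzhikov \cite{Ryz2} for sequences whose gaps tend to infinity. Recurrence fails in zero entropy as well \cite{KS2,Ryz2}.

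These examples are built from Gaussian systems, Poisson suspensions, or skew products with a Bernoulli shift in the fibres. To our knowledge the distal case has remained open, for every pair of polynomials. Distal examples are asked for in \cite[Remark 1.1(3)]{HSY1}, and Austin \cite{Austin} asks which two-step distal transformations can occur. Already in \cite[Section 1.4]{FH} it is pointed out that convergence and recurrence along $n,n$ and $n^2,n^3$ are unknown even if $T$ and $S$ are isomorphic to {\em Anzai skew products} $(y,w)\mapsto(y+\alpha,w+f(y))$ of $\T^2$.

Our main result supplies distal examples in the whole possible range.

\medskip
\noindent{\bf Main Theorem.}
{\em Let $\alpha$ be irrational and let $p_1,p_2:\Z\to\Z$ be non-constant polynomials.
\begin{enumerate}
\item Let $\deg p_1,\deg p_2\ge2$, and let $M\in\N$ be any number such that $p_1,p_2$ are injective and non-zero on the integers $n\ge M$. There are an ergodic two-point extension $(X,\X,\mu,T)$ of $R_\alpha$ and a set $A_2$ of measure $\frac12$ with the following property. For every $F\subset\N$ and $c\in(0,\frac12]$ there are a conjugate $S$ of $T$ and a set $A_1$ such that \eqref{pattern} holds for all $n\ge M$. For $c=\frac14$ one can take $A_1=A_2$.

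\item Let $\deg p_1=\deg p_2=1$ and $\ep>0$. There are an ergodic two-point extension $(X,\X,\mu,T)$ of $R_\alpha$, a conjugate $S$ of $T$ and a set $A$ of measure $\frac12$ such that
$$\frac1N\sum_{n=0}^{N-1}\mu(T^{-p_1(n)}A\cap S^{-p_2(n)}A)$$
has lower limit at most $\ep$ and upper limit at least $\frac12-\ep$.

\item The ranges in {\rm(1)} are optimal. If $p_1$ or $p_2$ is linear, then for some $F$ no $T,S$ of zero entropy satisfy \eqref{pattern} for all large $n$ with $c>0$. Whatever the degrees, for some $F$ no $T,S$ satisfy \eqref{pattern} for all large $n$ with $c>\frac12$.
\end{enumerate}}
\medskip

Together with a positive result on recurrence (Proposition \ref{prop-rec}), this settles both questions of Frantzikinakis and Host for the skew products they single out.

\begin{cor}\label{cor}
Let $\alpha$ be irrational and let $p_1,p_2\in\Z[t]$ be non-constant. Let $\mathcal C$ be either the class of ergodic transformations isomorphic to a two-point extension of $R_\alpha$, or the class of ergodic transformations isomorphic to an Anzai skew product over $R_\alpha$.
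\begin{enumerate}
\item The averages \eqref{av} converge in $L^2(\mu)$ for all $T,S\in\mathcal C$ and all bounded $f,g$ if and only if exactly one of $p_1,p_2$ is linear.
\item Assume that $p_1(0)=p_2(0)=0$ and that $p_1,p_2$ have no common root in $\N$. Then at least one of $p_1,p_2$ is linear if and only if, for all $T,S\in\mathcal C$ and all $A$ with $\mu(A)>0$, there is $n\in\N$ with $\mu(A\cap T^{-p_1(n)}A\cap S^{-p_2(n)}A)>0$.
\end{enumerate}
\end{cor}

The method also shows how sparse general sequences have to be for \eqref{pattern}. A set $E\subset\Z$ is {\em thin} if $E\cap(E-d)$ is finite for every $d\in\N$. For a sequence $h=(h_i)_{i\ge1}$ in $\N$ put
$$Q_k(h)=\{0,h_1\}+\cdots+\{0,h_k\}.$$
The set $E$ is {\em scattered} if there is no $h$ such that $E$ contains a translate of $Q_k(h)$ for every $k$. This notion is studied in \cite{BPS}; in the language of \cite{BF}, $E$ contains no broken IP set. By grouping terms we may always assume that $h$ is {\em superincreasing}, that is, $h_{k+1}>h_1+\cdots+h_k$, so that $|Q_k(h)|=2^k$. Thin sets are clearly scattered.

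\begin{thm}\label{thm-seq}
Let $p_1,p_2:\N\to\Z\setminus\{0\}$ be injective. In each of the cases below there are an ergodic m.p.s.\ $(X,\X,\mu,T)$ and a set $A_2$ such that, for every $F\subset\N$ and $c\in(0,\frac12]$, some conjugate $S$ of $T$ and some set $A_1$ satisfy \eqref{pattern} for all $n\in\N$.
\begin{enumerate}
\item If both ranges are thin, $T$ can be a two-point extension of any given ergodic aperiodic system.
\item If both ranges are scattered, $T$ can be distal.
\item If both ranges have zero upper Banach density, $T$ can have zero entropy.
\end{enumerate}
Conversely, let $p_1=p_2$. If the range is not scattered (resp.\ has positive upper Banach density), then for some $F$ no distal (resp.\ zero entropy) $T,S$ satisfy \eqref{pattern} for all large $n$ with $c>0$.
\end{thm}

\begin{rem}\
\begin{enumerate}
\item The extension in the Main Theorem cannot be omitted. If $T$ has discrete spectrum, then \eqref{av} converges for every $S$ and all polynomials: take for $f$ an eigenfunction, and use the spectral theorem for $S$ and Weyl's theorem.
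\item Theorem \ref{thm-seq}(1) applies to $[n^a],[n^b]$ for all real $a,b>1$, whereas \eqref{pattern} is obtained in \cite{HSY1} for $a,b>4$. Part (3) applies to the sequence of primes.
\item Zero Banach density is also the threshold for the topological problem of interpolating arbitrary sequences in zero entropy systems; see \cite{Pavlov,KLMPR}.
\end{enumerate}
\end{rem}

For convergence, the Main Theorem and Theorem F-H leave no pair of non-constant polynomials undecided in the class of all distal systems. For recurrence we do not know whether the linear case of Corollary \ref{cor}(2) extends to that class.

\begin{ques}
If $T,S$ are distal and $\mu(A)>0$, is $\mu(A\cap T^{-n}A\cap S^{-n}A)>0$ for some $n\in\N$?
\end{ques}

Here is an outline of the proof. In the non-linear case we do not use a local limit theorem. We build $\varphi$ so that the fibre coordinate of $R_\varphi$ is exactly independent along a given thin set. For this, every long gap of the set is made to contain a time at which $\varphi$ is a new random sign. The transformation $S$ is then obtained by matching two independent sequences and reversing the signs indexed by $F$. This last device goes back to Furstenberg \cite[p.~40]{Fur}, and is used in \cite[Lemma 4.1]{FLW}, \cite[Proposition 1.4]{FH} and \cite{HSY1}.

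In the linear case zero entropy rules out independence. As in \cite{Austin,HSY2}, we make the correlation change sign from one time scale to the next. To do this over a rotation we use functions on $\T$ whose sign at most points is reversed by a translation that depends on the point and hardly changes the function elsewhere.

\section{Proof of the main result}

We first construct $T$ and $S$ in the non-linear case, and then in the linear case. After that we establish the two obstructions and put the pieces together.

\subsection{Rademacher families}
A family $(f_n)_{n\in E}$ of $\{\pm1\}$-valued functions is {\em Rademacher over} a $\sigma$-algebra $\cG$ if
$$\E\Big(\prod_{n\in I}f_n\,\Big|\,\cG\Big)=0\quad\text{for every finite non-empty } I\subset E.$$
Equivalently, the $f_n$ are independent fair signs, jointly independent of $\cG$. If $\cG$ is trivial we simply say {\em Rademacher}. We identify a partition with the $\sigma$-algebra it generates, and we ignore null sets.

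For a two-point extension we write $\zeta(y,z)=z$ and $R_\varphi^n(y,z)=(R^ny,\varphi_n(y)z)$. For $n<n'$ we have
\begin{equation}\label{incr}
(\zeta\circ R_\varphi^n)(\zeta\circ R_\varphi^{n'})=\prod_{n\le j<n'}\varphi\circ R^j.
\end{equation}
If $R$ is ergodic and $R_\varphi$ is not, then $\varphi=\psi\cdot\psi\circ R$ for some measurable $\psi:Y\to\{\pm1\}$. Indeed, write a non-constant real invariant function as $u(y)+zv(y)$. Then $u$ and $|v|$ are constant, and we can take $\psi=v/|v|$.

\subsection{Construction of $(X,\X,\mu,T)$ in the non-linear case}

\subsubsection{}
The first lemma is a version of \cite[Proposition 2]{KV}, for which we give a short proof.

\begin{lem}\label{lem-copy}
Let $(Y,\Y,m,R)$ be ergodic and aperiodic, let $\xi$ be a countable partition, and let $K\in\N$. There is $g:Y\to\{\pm1\}$ such that $(g\circ R^j)_{|j|\le K}$ is Rademacher over $\bigvee_{|j|\le K}R^{-j}\xi$.
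\end{lem}

\begin{proof}
As $C$ runs through a countable algebra separating points, the sets $C\setminus\bigcup_{0<|j|\le2K}R^jC$ cover $Y$. So there is a partition $\{B_1,B_2,\ldots\}$ with $B_i\cap R^jB_i=\emptyset$ for $0<|j|\le2K$. We may assume that $\xi$ refines it.

We define $g$ on $B_1,B_2,\ldots$ in turn. Let $g_{<i}$ equal $g$ on $B_1\cup\cdots\cup B_{i-1}$ and $0$ elsewhere. Let $\xi_i$ be the partition generated by $\xi$ and $g_{<i}$, and put $\eta_i=\bigvee_{|j|\le2K}R^{-j}\xi_i$. Cut each atom of the countable partition $\eta_i$ that lies in $B_i$ into two parts of equal measure. Let $g$ be $1$ on one part and $-1$ on the other.

Let $\emptyset\ne I\subset[-K,K]$ and let $C$ be an atom of $\bigvee_{|j|\le K}R^{-j}\xi$. For $j\in I$ we have $R^jC\subset B_{i(j)}$, and the indices $i(j)$ are distinct. Let $i=i(j_0)$ be the largest, and put
$$u=1_C\prod_{j\in I\setminus\{j_0\}}g\circ R^j=1_C\prod_{j\in I\setminus\{j_0\}}g_{<i}\circ R^j.$$
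Then $u\circ R^{-j_0}$ is $\eta_i$-measurable and vanishes outside $B_i$. Hence
$$\int_C\prod_{j\in I}g\circ R^j\,dm=\int(u\circ R^{-j_0})\,g\,dm=0,$$
as required.
\end{proof}

\begin{lem}\label{lem-level}
Let $(Y,\Y,m,R)$ be ergodic and aperiodic. There are integers $1=L_1<L_2<\cdots$ and a measurable $\kappa:Y\to\N$ such that
\begin{equation}\label{level}
\max_{0\le j<L_k}\kappa(R^jy)\ge k\quad\text{for all $k$ and a.e.\ $y$}.
\end{equation}
\end{lem}

\begin{proof}
For $k\ge2$ take $B_k$ with $0<m(B_k)<2^{-k}$. By ergodicity there is $L_k>L_{k-1}$ such that $B_k'=Y\setminus\bigcup_{0\le j<L_k}R^{-j}B_k$ has measure less than $2^{-k}$. Put $C_k=B_k\cup B_k'$ and $C_1=Y$. Every orbit segment of length $L_k$ meets $C_k$, and $\kappa(y)=\max\{k:y\in C_k\}$ is defined a.e.\ by the Borel--Cantelli lemma.
\end{proof}

\subsubsection{}
For $E\subset\Z$ and $L\in\N$ let
$$D_LE=\{j\in\Z:\ n\le j<n'\text{ for some } n,n'\in E\text{ with } n'-n\le L\}.$$
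The next lemma turns independence along the sets $D_LE$ into independence along $E$. Its general form will be needed again in Section \ref{sec-seq}.

\begin{lem}\label{lem-key}
Let $(Y,\Y,m,R)$ be ergodic, let $\kappa$ and $(L_k)$ be as in Lemma \ref{lem-level}, and let $E\subset\Z$ be infinite. Let $\cA_1\subset\cA_2\subset\cdots$ be $\sigma$-algebras generating $\Y$ such that $\kappa$ is $\cA_1$-measurable. Put
$$E_k=D_{L_{k+1}}E,\qquad \cG_k=\bigvee_{j\in E_k}\big(R^{-j}\cA_k\vee R^{-j-1}\cA_k\big).$$
Suppose that, for each $k$, $g_k:Y\to\{\pm1\}$ is $\cA_{k+1}$-measurable and $(g_k\circ R^j)_{j\in E_k}$ is Rademacher over $\cG_k$. Define $\varphi(y)=g_{\kappa(y)}(y)$.

Then $R_\varphi$ is ergodic, and $(\zeta\circ R_\varphi^n)_{n\in E}$ is Rademacher over every $R$-invariant sub-$\sigma$-algebra of $\cA_1$.
\end{lem}

\begin{proof}
Let $I=\{n_1<\cdots<n_r\}\subset E$ and $\zeta_I=\prod_{n\in I}\zeta\circ R_\varphi^n$. If $r$ is odd, then $\zeta_I$ is $z$ times a function of $y$, so $\E(\zeta_I|\Y)=0$. Let $r\ge2$ be even. By \eqref{incr},
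$$\zeta_I=\prod_{j\in J}\varphi\circ R^j,\qquad J=[n_1,n_2)\cup[n_3,n_4)\cup\cdots\cup[n_{r-1},n_r).$$
Let $\ell$ be the greatest length of these intervals, and define $k$ by $L_k\le\ell<L_{k+1}$. We claim that
\begin{equation}\label{key}
\E(\zeta_I|\cG_k)=0.
\end{equation}

For $i\ge k$ we have $J\subset E_i$, so $g_{i'}\circ R^j$ is $\cG_i$-measurable whenever $i'<i$ and $j\in J$. The $\sigma$-algebras $\cG_i$ increase. It follows that $(g_i\circ R^j)_{i\ge k,\,j\in J}$ is Rademacher over $\cG_k$: given a finite product of these functions, condition first on $\cG_i$, where $i$ is the largest index that occurs.

Now consider a set $\{\kappa\circ R^j=k_j\text{ for all } j\in J\}$ of positive measure. It belongs to $\cG_k$, and on it $\zeta_I=\prod_{j\in J}g_{k_j}\circ R^j$. The factors with $k_j<k$ are $\cG_k$-measurable. Since $J$ contains $L_k$ consecutive integers, \eqref{level} shows that there is at least one factor with $k_j\ge k$. This proves \eqref{key}. As $E_k\neq\emptyset$, every invariant sub-$\sigma$-algebra of $\cA_1$ lies in $\cG_k$, and the second assertion follows.

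If $R_\varphi$ is not ergodic, write $\varphi=\psi\cdot\psi\circ R$. Choose $k_0$ and an $\cA_{k_0}$-measurable $\psi':Y\to\{\pm1\}$ with $m(\psi\ne\psi')<\frac14$. Take $I=\{n,n'\}\subset E$ with $n'-n\ge L_{k_0}$. The corresponding $k$ is at least $k_0$, and $n,n'-1\in E_k$. So $(\psi'\circ R^n)(\psi'\circ R^{n'})$ is $\cG_k$-measurable, and by \eqref{key} it is orthogonal to $\zeta_I=(\psi\circ R^n)(\psi\circ R^{n'})$. This is impossible, since these two $\{\pm1\}$-valued functions agree on a set of measure greater than $\frac12$.
\end{proof}

\begin{prop}\label{prop-thin}
Let $(Y,\Y,m,R)$ be ergodic and aperiodic, and let $E^1,E^2$ be infinite thin sets. There is an ergodic two-point extension $T=R_\varphi$ such that each of the families $(\zeta\circ T^n)_{n\in E^1}$ and $(\zeta\circ T^n)_{n\in E^2}$ is Rademacher.
\end{prop}

\begin{proof}
Take $\kappa$ and $(L_k)$ from Lemma \ref{lem-level}, and increasing finite partitions $\beta_k$ generating $\Y$. By thinness the sets $D_{L_{k+1}}E^1$ and $D_{L_{k+1}}E^2$ are finite, so they lie in some interval $(-K_k,K_k)$. Given $g_1,\ldots,g_{k-1}$, let $\cA_k$ be the countable partition generated by these functions, $\kappa$ and $\beta_k$. Let $g_k$ be given by Lemma \ref{lem-copy} for $\cA_k$ and $K_k$. Now apply Lemma \ref{lem-key} to $E^1$ and to $E^2$.
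\end{proof}

This may be compared with the theorem of Helson and Parry \cite{HP}, which produces $\{\pm1\}$-valued cocycles with Lebesgue spectrum over aperiodic systems.

\subsection{Construction of $(X,\X,\mu,S)$ in the non-linear case}

\begin{lem}\label{lem-S}
Let $(X,\X,\mu,T)$ be a m.p.s., let $\zeta:X\to\{\pm1\}$ be measurable, and let $p_1,p_2:\N\to\Z\setminus\{0\}$ be injective. For $i=1,2$ suppose that $(\zeta\circ T^n)_{n\in E^i}$ is Rademacher, where $E^i$ contains $p_i(\N)\cup\{0\}$ and infinitely many other integers. Put $A_2=\{\zeta=1\}$.

Then for every $F\subset\N$ and $c\in(0,\frac12]$ there are a conjugate $S$ of $T$ and a set $A_1$ such that \eqref{pattern} holds for all $n\in\N$. For $c=\frac14$ one can take $A_1=A_2$.
\end{lem}

\begin{proof}
Put $\Sigma=\{\pm1\}^{\N\cup\{0\}}$, with the uniform product measure, and define $\pi_i:X\to\Sigma$ by
$$\pi_i(x)=\big(\zeta(x),\zeta(T^{p_i(1)}x),\zeta(T^{p_i(2)}x),\ldots\big).$$
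This map is measure preserving. The remaining elements of $E^i$ give an infinite Rademacher family independent of $\pi_i$, so almost all conditional measures on the fibres of $\pi_i$ are non-atomic. By Rokhlin's theorem on independent complements \cite{Rokhlin}, there is $U_i:X\to[0,1]$ such that $\Lambda_i=(\pi_i,U_i)$ is an isomorphism of $X$ onto the product space $\Sigma\times[0,1]$.

Let $W$ be the automorphism of $\Sigma\times[0,1]$ that reverses the signs of the coordinates $n\in F$. Put
$$\Psi=\Lambda_2^{-1}W\Lambda_1,\qquad S=\Psi^{-1}T\Psi.$$
Since $W$ fixes coordinate $0$, we have $\zeta\circ\Psi=\zeta$. Therefore
$$\zeta\circ S^{p_2(n)}=\zeta\circ T^{p_2(n)}\circ\Psi=
\begin{cases}-\zeta\circ T^{p_1(n)},&n\in F,\\ \phantom{-}\zeta\circ T^{p_1(n)},&n\notin F.\end{cases}$$
Thus $T^{-p_1(n)}A_2\cap S^{-p_2(n)}A_2$ is null for $n\in F$, and equals $T^{-p_1(n)}A_2$ otherwise. So \eqref{pattern} holds for any $A_1$ of measure $2c$ that is independent of each $T^{-p_1(n)}A_2$. The set $\{U_1\le2c\}$ has this property, and so does $A_2$ when $c=\frac14$.
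\end{proof}

\subsection{Construction of $T$ and $S$ in the linear case}\label{sub-linear}
In this subsection $p_1(n)=an+a_0$ and $p_2(n)=bn+b_0$ with $ab\ne0$. We write $m$ for Lebesgue measure on $\T$, and $\|t\|$ for the distance from $t$ to $0$ in $\T$.

\subsubsection{}
A {\em step function of order $r$} is a map $\T\to\{\pm1\}$ that is constant on each interval $(\frac ir,\frac{i+1}r)$. An {\em $r$-permutation} is a map of $\T$ that permutes the intervals $[\frac ir,\frac{i+1}r)$ by translations. For a step function $H$ put
$$d_H(x,y)=m\{u:H(x+au)\ne H(y+bu)\}.$$
This is a continuous function on $\T^2$.

\begin{lem}\label{lem-flip}
For every $\ep>0$ there are $r\ge2$, a step function $H$ of order $r$ and an $r$-permutation $\theta$ such that
$$m\{x:H(\theta x)=H(x)\}<\ep,\qquad\int d_H(x,\theta x)\,dm(x)<\ep.$$
\end{lem}

\begin{proof}
{\bf Step 1.} {\em For every $\delta>0$ there is a step function $G$ with mean zero and $m\{u:G(au)\ne G(bu)\}<\delta$.}

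Let $v_j(u)=(a^ib^{j-i}u)_{0\le i\le j}\in\T^{j+1}$. Deleting the first entry of $v_{j+1}(u)$ gives $v_j(au)$, and deleting the last gives $v_j(bu)$. For an interval $I=[0,t)$, let $C_j$ be the set of $u$ for which some entry of $v_j(u)$ lies in $I$. Let $e_j$ be the measure of the set of $u$ for which the first entry lies in $I$ and no other does. Multiplication by $a$ or $b$ preserves $m$, so
$$m(C_j)=e_0+\cdots+e_j,\qquad e_{j+1}\le e_j.$$
Fix an integer $L>1/\delta$, and choose $t$ by continuity so that $m(C_L)=\frac12$. The sets $\{u:bu\in C_L\}$ and $\{u:au\in C_L\}$ have equal measure, and the first minus the second has measure $e_{L+1}$. So their symmetric difference has measure $2e_{L+1}\le1/(L+1)<\delta$. It remains to approximate $2\cdot1_{C_L}-1$ in measure by a step function with mean zero.

\medskip
\noindent{\bf Step 2.} {\em There are a step function $H$ and a probability measure $\lambda$ on $\T^2$, with both marginals equal to $m$, such that}
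\begin{equation}\label{coupling}
\lambda\{(x,y):H(x)=H(y)\}<\ep,\qquad\int d_H\,d\lambda<\ep.
\end{equation}

We use the address function from the theory of Boolean functions. Fix $\ell$ with $2^{-\ell}<\ep/3$, and put $d=\ell+2^\ell$. For $s\in\{\pm1\}^d$ let $J(s)\in\{\ell+1,\ldots,d\}$ be a bijective function of $(s_1,\ldots,s_\ell)$, and let $\Phi(s)=s_{J(s)}$.

Take $G$ from Step 1 with $\delta=\ep/(3d)$. The function $G_a(u)=G(au)$ is a step function with mean zero, of order $r_0$ say. Take a multiple $q$ of $r_0$ with $dr_0/q<\ep/3$, and put
$$H(x)=\Phi\big(G(qx),\ldots,G(q^dx)\big),\qquad H_a(x)=H(ax),\qquad H_b(x)=H(bx).$$
Then $m(H_a\ne H_b)<\ep/3$. Also $H_a(x)=\Phi(s(x))$, where $s_j(x)=G_a(q^jx)$ depends only on the $(j+1)$-th digit of $x$ in base $q$. So $(s_j)_{1\le j\le d}$ is Rademacher.

Fix a permutation of the digits $\{0,\ldots,q-1\}$ that exchanges those giving the sign $1$ with those giving the sign $-1$. Define $\tau x$ by applying this permutation to the $(J+1)$-th digit of $x$, where $J=J(s(x))$. This does not change $s_1,\ldots,s_\ell$. Hence $\tau$ preserves $m$, and $H_a\circ\tau=-H_a$.

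Fix $x$, and let $J=J(s(x))$ and $t=\tau x-x$. Then $t=i/q^{J+1}$ for an integer $i$ with $|i|<q$. For $j>J$ we have $s_j(u+t)=s_j(u)$. For $j<J$ we have $\|q^jt\|<1/q$, so $m\{u:s_j(u+t)\ne s_j(u)\}\le r_0/q$. If $s(u+t)$ and $s(u)$ agree outside coordinate $J$, and $J(s(u))\ne J$, then $H_a(u+t)=H_a(u)$. Therefore
$$m\{u:H_a(x+u)\ne H_a(\tau x+u)\}\le2^{-\ell}+dr_0/q<2\ep/3.$$

Let $\lambda$ be the distribution of $(ax,b\,\tau x)$. Its marginals equal $m$. The first quantity in \eqref{coupling} is $m(H_a=H_b\circ\tau)=m(H_a\ne H_b)<\ep/3$. The second inequality holds because
$$d_H(ax,b\,\tau x)=m\{u:H_a(x+u)\ne H_b(\tau x+u)\}<2\ep/3+\ep/3.$$

\medskip
\noindent{\bf Step 3.} {\em Passing to a permutation.}

Let $r_1$ be a large multiple of the order of $H$, and let $I_i=[\frac i{r_1},\frac{i+1}{r_1})$. The matrix $(r_1\lambda(I_i\times I_j))_{i,j}$ is doubly stochastic. By Birkhoff's theorem it can be approximated by a doubly stochastic matrix $(k_{ij}/r_2)_{i,j}$ with integers $k_{ij},r_2$. Cut each $I_i$ into $r_2$ equal intervals, and let $\theta$ be an $r_1r_2$-permutation that sends $k_{ij}$ of the pieces of $I_i$ into $I_j$.

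On each square $I_i\times I_j$ the product $H(x)H(y)$ is constant off the boundary, and the oscillation of $d_H$ is small if $r_1$ is large. So for a close enough approximation, the distribution of $(x,\theta x)$ also satisfies \eqref{coupling}. Take $r=r_1r_2$.
\end{proof}

\subsubsection{}
Fix $0<\ep<\frac1{12}$ and put $\ep_k=2^{-k}\ep$. Let $r_k,H_k,\theta_k$ be given by Lemma \ref{lem-flip} for $\ep_k$. Choose $\delta_k>0$ such that
\begin{equation}\label{mod}
m\{u:H_k(u+t)\ne H_k(u)\}<\ep_k\quad\text{whenever }\|t\|\le\delta_k.
\end{equation}
Starting from $N_0=1$, we choose natural numbers $q_1,N_1,q_2,N_2,\ldots$ in this order, subject to the following conditions.
\begin{enumerate}
\item[(a)] $\|jq_k\alpha\|\le\delta_k$ for $j=1$, and for $j=p_1(n),p_2(n)$ with $0\le n<N_{k-1}$.
\item[(b)] If $k\ge2$, then $r_{k-1}q_{k-1}$ divides $q_k$, and $q_{k-1}/q_k\le\delta_{k-1}$.
\item[(c)] $N_k>N_{k-1}$, and for all $i\le k$ and $x,y\in\T$,
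$$\frac1{N_k}\big|\{0\le n<N_k:H_i(x+anq_i\alpha)\ne H_i(y+bnq_i\alpha)\}\big|\le d_{H_i}(x,y)+\ep_i.$$
\end{enumerate}
Conditions (a) and (b) can be met because $\alpha$ is irrational. Condition (c) holds for all large $N_k$. Indeed, $(nq_i\alpha)_n$ is equidistributed, and $\{u:H_i(x+au)\ne H_i(y+bu)\}$ is a union of intervals and points whose number is bounded independently of $x,y$.

Expand $x\in[0,1)$ in the mixed radix system with denominators
$$q_1\mid r_1q_1\mid q_2\mid r_2q_2\mid\cdots.$$
Under $m$ the digits are independent and uniform. The digit with denominator $r_kq_k$ records which interval $[\frac i{r_k},\frac{i+1}{r_k})$ contains $q_kx \bmod 1$, so $\theta_k$ acts on its values. Let $\Theta$ apply $\theta_k$ to this digit for every $k$, and leave the other digits unchanged. Then $\Theta$ is an automorphism of $(\T,m)$. By (b), for a.e.\ $x$,
\begin{equation}\label{Theta}
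H_k(q_k\Theta x)=H_k(\theta_k(q_kx)),\qquad\|q_k\Theta x-\theta_k(q_kx)\|\le q_k/q_{k+1}\le\delta_k.
\end{equation}

Put $g_k(x)=H_k(q_kx)$ and
$$\varphi(x)=\prod_{k=1}^\infty g_k(x)g_k(x+\alpha).$$
By (a), \eqref{mod} and the Borel--Cantelli lemma, for a.e.\ $x$ only finitely many factors differ from $1$. Hence $\varphi_j(x)=\prod_kg_k(x)g_k(x+j\alpha)$ for all $j\in\Z$. On $X=\T\times\{\pm1\}$ define
$$T=(R_\alpha)_\varphi,\qquad\Psi(x,z)=(\Theta x,z),\qquad S=\Psi^{-1}T\Psi,\qquad A=\{\zeta=1\}.$$

\begin{prop}\label{prop-linear}
The system $(X,\X,\mu,T)$ is ergodic. The average
$$\frac1{N_k}\sum_{n=0}^{N_k-1}\mu(T^{-p_1(n)}A\cap S^{-p_2(n)}A)$$
is at most $3\ep$ for odd $k$, and at least $\frac12-3\ep$ for even $k$.
\end{prop}

\begin{proof}
Let $w(x,n)=\varphi_{p_1(n)}(x)\varphi_{p_2(n)}(\Theta x)$. We have $\zeta(T^j(x,z))=z\varphi_j(x)$ and $\zeta(S^j(x,z))=z\varphi_j(\Theta x)$. So
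\begin{equation}\label{w}
\mu(T^{-p_1(n)}A\cap S^{-p_2(n)}A)=\tfrac12m\{x:w(x,n)=1\}.
\end{equation}
Moreover $w=\prod_iw_i$, where
$$w_i(x,n)=g_i(x)\,g_i(\Theta x)\,g_i(x+p_1(n)\alpha)\,g_i(\Theta x+p_2(n)\alpha).$$
Fix $k$, and choose $x\in\T$ and $n\in\{0,\ldots,N_k-1\}$ uniformly and independently.

For $i>k$, (a) and \eqref{mod} show that $w_i=1$ outside an event of probability at most $2\ep_i$.

Let $i\le k$. By \eqref{Theta} and Lemma \ref{lem-flip}, $g_i(x)g_i(\Theta x)=-1$ outside an event of probability at most $\ep_i$. By (c), the last two factors of $w_i$ differ with probability at most
$$\ep_i+\int d_{H_i}(q_ix+a_0q_i\alpha,\ q_i\Theta x+b_0q_i\alpha)\,dm(x).$$
By \eqref{mod}, moving one argument of $d_{H_i}$ by at most $\delta_i$ changes its value by at most $\ep_i$. By (a) with $n=0$ and by \eqref{Theta}, three such moves bring the integrand to $d_{H_i}(q_ix,\theta_i(q_ix))$. So the integral is at most $4\ep_i$. Altogether $w_i=-1$ outside an event of probability at most $6\ep_i$.

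Thus $w=(-1)^k$ with probability at least $1-6\ep$, and the two estimates follow from \eqref{w}.

If $T$ is not ergodic, then $\varphi=\psi\cdot\psi\circ R_\alpha$. In that case $\int w(x,n)\,dm(x)=\Gamma(n\alpha)$, where
$$\Gamma(u)=\int\psi(x)\psi(\Theta x)\psi(x+a_0\alpha+au)\psi(\Theta x+b_0\alpha+bu)\,dm(x).$$
Since $\Gamma$ is continuous, the Ces\`aro averages of \eqref{w} converge. As $\ep<\frac1{12}$, this contradicts the two estimates.
\end{proof}

\subsection{An entropy obstruction}
For a finite partition $\xi$ and a finite set or tuple $V$ of integers, write $\xi_T^V=\bigvee_{v\in V}T^{-v}\xi$. From now on $H$ denotes Shannon entropy.

\begin{lem}\label{lem-ent}
Let $p_1,p_2:\N\to\Z$. For $j\in\N$ let $V_j=(v_{j,i})_i$ and $W_j=(w_{j,i})_i$ be tuples of integers of length $s_j$, where $s_j\to\infty$. Assume that for each $j$ there are infinitely many pairwise disjoint tuples $(n_1,\ldots,n_{s_j})$ of distinct natural numbers such that $p_1(n_i)-v_{j,i}$ and $p_2(n_i)-w_{j,i}$ do not depend on $i$.

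Then there is $F\subset\N$ with the following property. If \eqref{pattern} holds for all large $n$ with $c>0$, and $\xi=\{A_2,X\setminus A_2\}$, then
$$\liminf_{j\to\infty}\frac{H(\xi_T^{V_j})+H(\xi_S^{W_j})}{s_j}>0.$$
\end{lem}

\begin{proof}
To each $j$ and each $\sigma\in\{0,1\}^{s_j}$ assign a tuple $(n_i(j,\sigma))_i$ as in the hypothesis, with all entries at least $j$. Choosing them one at a time, we can make all these tuples pairwise disjoint. Let $F$ consist of the numbers $n_i(j,\sigma)$ with $\sigma_i=0$.

Suppose that \eqref{pattern} holds for $n\ge M$, and fix $j\ge M$. Choose $\sigma$ uniformly, and choose $x$ independently according to $\mu$. With $n_i=n_i(j,\sigma)$ put
$$Z_i=1_{A_1}(x)\,1_{A_2}(T^{p_1(n_i)}x)\,1_{A_2}(S^{p_2(n_i)}x),\qquad Z=(Z_i)_i.$$
By invariance of $\mu$, the conditional distribution of $(1_{A_2}(T^{p_1(n_i)}x))_i$ given $\sigma$ does not depend on $\sigma$. So this random vector has entropy $H(\xi_T^{V_j})$. The same applies to $S$, and hence
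$$H(Z)\le\log2+H(\xi_T^{V_j})+H(\xi_S^{W_j}).$$
On the other hand, the probability of $Z_i=1$ given $\sigma$ is $c\sigma_i$. So $\delta=H(\sigma_i)-H(\sigma_i|Z_i)$ is positive and depends only on $c$. Since the $\sigma_i$ are independent,
$$H(Z)\ge H(\sigma)-H(\sigma|Z)\ge\sum_i\big(H(\sigma_i)-H(\sigma_i|Z_i)\big)=\delta s_j.$$
The lemma follows.
\end{proof}

\subsection{Recurrence in the linear case}

\begin{prop}\label{prop-rec}
Let $T,S$ act on $(X,\X,\mu)$. Suppose that they are isomorphic to skew products $(y,z)\mapsto(y+\alpha_i,z+f_i(y))$ on $\T\times G_i$, $i=1,2$, where $G_i$ is a closed subgroup of $\T$ and $\T\times G_i$ carries Haar measure. If $a,b\in\Z$ and $\mu(A)>0$, then $\mu(A\cap T^{-an}A\cap S^{-bn}A)>0$ for infinitely many $n\in\N$.
\end{prop}

\begin{proof}
Powers of $T$ and $S$ have the same form, so we may assume $a=b=1$. Denote the two isomorphisms by $x\mapsto(y_i(x),z_i(x))$, and let $A^i$ be the images of $A$, taken to be Borel. Put $G=G_1\times G_2$ and
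$$f_{i,n}(y)=\sum_{j=0}^{n-1}f_i(y+j\alpha_i),\qquad c_n(x)=\big(f_{1,n}(y_1(x)),f_{2,n}(y_2(x))\big)\in G.$$

Fix an idempotent ultrafilter on $\N$ (see \cite{HS}), and take all limits along it. It is non-principal, and $\lim_n\lim_{n'}t_{n+n'}=\lim_nt_n$ for every sequence $(t_n)$ in a compact Hausdorff space. In particular $\lim_nn\alpha_i=0$. We have
$$f_{i,n+n'}(y)=f_{i,n'}(y)+f_{i,n}(y+n'\alpha_i),$$
and each $y_i$ is uniformly distributed. So for fixed $n$, the function $c_{n+n'}-c_n-c_{n'}$ tends to $0$ in $\mu$-measure as $n'$ runs along the ultrafilter.

For $\chi\in\widehat G$ let $u_\chi$ be the weak limit of $\chi\circ c_n$ in $L^2(\mu)$. Then
$$u_\chi=\lim_n\lim_{n'}\chi\circ c_{n+n'}=\lim_n\,(\chi\circ c_n)\,u_\chi=u_\chi^2.$$
For a.e.\ $x$, the function $\chi\mapsto u_\chi(x)$ on the countable group $\widehat G$ is positive definite and equals $1$ at the trivial character. So $u_\chi(x)=\int\chi\,d\nu_x$ for a probability measure $\nu_x$ on $G$. Since $\nu_x*\nu_x=\nu_x$, it is the Haar measure of a closed subgroup $K_x$ of $G\subset\T^2$.

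We claim that
\begin{equation}\label{iplim}
\lim_n\int_A\prod_{i=1}^2F_i\big(y_i,z_i+f_{i,n}(y_i)\big)\,d\mu=\int_A\int_G\prod_{i=1}^2F_i(y_i,z_i+v_i)\,d\nu_x(v)\,d\mu(x)
\end{equation}
for all $F_i\in L^2(\T\times G_i)$. If each $F_i$ is a bounded function of $y$ times a character of $G_i$, this follows from the definition of $\nu_x$. The $i$-th marginal of $\nu_x$ depends only on $y_i(x)$, because its Fourier coefficients are weak limits of functions of $y_i$. Hence $(y_i,z_i+v_i)$ is Haar distributed under $d\nu_x(v)\,d\mu(x)$. So both sides of \eqref{iplim} are bilinear and bounded by $\|F_1\|_2\|F_2\|_2$, and the claim follows by density.

Take $F_i=1_{A^i}$. The left side of \eqref{iplim} becomes $\lim_n\mu(A\cap T^{-n}A\cap S^{-n}A)$. For a.e.\ $x\in A$, the set
$$B_i=\{v\in G_i:(y_i(x),z_i(x)+v)\in A^i\}$$
contains $0$, and has $0$ as a Lebesgue density point if $G_i=\T$. The identity component of $K_x$ has finite index in $K_x$. It is a point, or $\T^2$, or a circle $\{(k_1t,k_2t):t\in\T\}$ with integers $k_1,k_2$. In the first two cases clearly $\nu_x(B_1\times B_2)>0$. In the third case $k_i=0$ whenever $G_i$ is finite. So both sets $\{t:k_it\in B_i\}$ have density one at $0$, and again $\nu_x(B_1\times B_2)>0$. Thus the right side of \eqref{iplim} is positive.
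\end{proof}

\subsection{Proof of the Main Theorem}

\subsubsection{Part {\rm(1)} and Theorem \ref{thm-seq}{\rm(1)}}\label{subsub-one}
Let $p_1,p_2:\N\to\Z\setminus\{0\}$ be injective with thin ranges. Form $E^i$ by adding to $p_i(\N)\cup\{0\}$ the integer part of the midpoint of each pair of consecutive elements. This adds infinitely many integers, and $E^i$ is still thin. Proposition \ref{prop-thin} and Lemma \ref{lem-S} now give Theorem \ref{thm-seq}(1).

Part (1) of the Main Theorem is the case $R=R_\alpha$, applied to the sequences $n\mapsto p_i(n+M-1)$ and the correspondingly shifted set $F$. These sequences have thin ranges because $\deg p_i\ge2$.

\subsubsection{Part {\rm(2)}}
This is Proposition \ref{prop-linear}.

\subsubsection{Part {\rm(3)}}
Suppose that exactly one polynomial is linear, and that $T,S$ have zero entropy. Split $\N$ into residue classes on which both polynomials have integer coefficients, and apply Theorem F-H to a power of $T$ or of $S$. This shows that \eqref{av} converges. So \eqref{pattern} with $c>0$ is impossible if $F$ has no density.

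If $p_1(n)=an+a_0$ and $p_2(n)=bn+b_0$, apply Lemma \ref{lem-ent} to blocks of $j$ consecutive integers, with $V_j=(a,2a,\ldots,ja)$ and $W_j=(b,2b,\ldots,jb)$. For $T,S$ of zero entropy we have $H(\xi_T^{V_j})+H(\xi_S^{W_j})=o(j)$, so \eqref{pattern} fails for the set $F$ of that lemma.

Finally let the degrees be arbitrary, and let $F$ have upper density $1$ and lower density $0$. Assume \eqref{pattern} for large $n$, and put
$$t_n=\mu(A_1\cap T^{-p_1(n)}A_2)+\mu(A_1\cap S^{-p_2(n)}A_2).$$
By the spectral theorem and Weyl's theorem, $(t_n)$ has a Ces\`aro limit $t$. For large $n$ we have $t_n\le1$ if $n\in F$, and $t_n\ge2c$ if $n\notin F$. Hence $2c\le t\le1$. \qed

\subsubsection{Proof of Corollary \ref{cor}}
The positive statements follow from Theorem F-H and Proposition \ref{prop-rec}.

For two-point extensions, divergence follows from part (2) of the Main Theorem, and from part (1) with a set $F$ that has no density. To see that recurrence fails when both degrees are at least $2$, use part (1) with $F=\N$ and $A_1=A_2$. This excludes all $n\ge M$ for every subset $A$ of $A_2$. For each $1\le n<M$, one of $p_1(n),p_2(n)$ is non-zero. As $T$ and $S$ are aperiodic, we can shrink $A$, keeping its measure positive, until it is disjoint from $T^{-p_1(n)}A$ or from $S^{-p_2(n)}A$. After finitely many steps all $n\in\N$ are excluded.

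It remains to transfer the examples to $\T^2$. Given an ergodic $(R_\alpha)_\varphi$, let
$$T_\beta(y,w)=\Big(y+\alpha,\ w+\beta+\frac{1-\varphi(y)}4\Big).$$
This is a factor of $(R_\alpha)_\varphi\times R_\beta$ under $(y,z,w)\mapsto(y,w+\frac{1-z}4)$. So it is ergodic for all but countably many $\beta$.

In the non-linear case let $\zeta'(y,w)=s(w)$, where $s=1$ on $[0,\frac12)$ and $s=-1$ on $[\frac12,1)$. Then $\zeta'(T_\beta^n(y,w))=s(w+n\beta)\varphi_n(y)$. For the sets $E^i$ of \S\ref{subsub-one}, which contain $0$, the family $(\varphi_n)_{n\in E^i\setminus\{0\}}$ is Rademacher. Hence so is $(\zeta'\circ T_\beta^n)_{n\in E^i}$. Thus Lemma \ref{lem-S} applies to $T_\beta$, and we conclude as before.

In the linear case take $\varphi,\Theta$ from Subsection \ref{sub-linear}, and put
$$T=T_{b\beta},\qquad S=(\Theta\times{\rm id})^{-1}T_{a\beta}(\Theta\times{\rm id}),\qquad f=\overline g=e^{2\pi iw}.$$
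Then $f\circ T^{p_1(n)}\cdot g\circ S^{p_2(n)}=e^{2\pi i(a_0b-b_0a)\beta}\varphi_{p_1(n)}(y)\varphi_{p_2(n)}(\Theta y)$. By \eqref{w} and Proposition \ref{prop-linear}, the averages of the integrals of these functions diverge. \qed

\section{Proof of Theorem \ref{thm-seq}}\label{sec-seq}

Part (1) was proved above. For parts (2) and (3) we construct systems to which Lemma \ref{lem-S} applies. For the converse we use Lemma \ref{lem-ent}.

\subsection{Construction of $(X,\X,\mu,T)$ for scattered sets}
We begin with two combinatorial facts. The first is known (see \cite{BPS}).

\begin{lem}\label{lem-union}
The union of two scattered sets is scattered.
\end{lem}

\begin{proof}
Suppose that $t_k+Q_k(h)\subset E\cup E'$ for all $k$. Pass to a subsequence of $k$ along which, for each $q\in\bigcup_jQ_j(h)$, the truth value of $t_k+q\in E$ is eventually constant. This colours $\bigcup_jQ_j(h)$ with two colours. By Hindman's theorem \cite{HS} there are sums $h_0',h_1',\ldots$ of disjoint blocks of terms of $h$ all of whose non-empty finite sums have the same colour. Then one of $E,E'$ contains a translate of $h_0'+Q_j((h_i')_{i\ge1})$ for every $j$.
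\end{proof}

\begin{lem}\label{lem-wf}
If $E$ is scattered, then for every sequence $\ell_1,\ell_2,\ldots$ in $\N$ there is $j$ with $D_{\ell_j}\cdots D_{\ell_1}E=\emptyset$.
\end{lem}

\begin{proof}
Put $\Delta_{i,j}=D_{\ell_j}\cdots D_{\ell_{i+1}}$, $\Delta_j=\Delta_{0,j}$ and $r_j=\ell_1+\cdots+\ell_j$. These operators commute with translations and fix the empty set. They are also local: whether $n\in\Delta_{i,j}B$ depends only on $B\cap[n-r_j,n+r_j]$.

We claim that for all $i$ and $s$ there is $j>i$ such that $\Delta_{i,j}B=\emptyset$ whenever $|B|\le s$. Otherwise there are sets $B_j$ with $|B_j|\le s$ and $\Delta_{i,j}B_j\ne\emptyset$ for all $j>i$. Along a subsequence, $|B_j|$ is constant and each gap between consecutive elements is constant or tends to infinity. So $B_j$ is a union of pieces of diameter at most some fixed $d$, whose mutual distances tend to infinity. Each $D_L$ either empties a non-empty finite set or lowers its diameter. Hence $\Delta_{i,i+d+1}$ empties each piece, and by locality it empties $B_j$ for large $j$ in the subsequence. This contradiction proves the claim.

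Now suppose that $\Delta_jE\ne\emptyset$ for all $j$. Let $\cP_j$ be the family of sets $P\subset[-r_j,r_j]$ such that $0\in\Delta_jP$ and some translate of $P$ lies in $E$. It is finite and, by locality, non-empty.

Given $i$, take $j$ from the claim with $s=|\cP_i|$, and let $P\in\cP_j$. Then $|\Delta_iP|>s$. For each $n\in\Delta_iP$, the set $(P-n)\cap[-r_i,r_i]$ belongs to $\cP_i$. So two distinct $n$ give the same $P'\in\cP_i$. This means that $P$ contains a translate of $P'+\{0,h\}$ for some $h\in\N$.

Iterating this choice gives levels $j_1<j_2<\cdots$. By K\"onig's lemma there are $P_k\in\cP_{j_k}$ and $h_k\in\N$ such that $P_{k+1}$ contains a translate of $P_k+\{0,h_k\}$ for every $k$. As $P_1\ne\emptyset$, the set $P_{k+1}$, and hence $E$, contains a translate of $Q_k((h_i)_{i\ge1})$. So $E$ is not scattered.
\end{proof}

\begin{prop}\label{prop-scat}
If $E$ is scattered, there are a distal system $(X,\X,\mu,T)$ and $\zeta:X\to\{\pm1\}$ such that $(\zeta\circ T^n)_{n\in E}$ is Rademacher.
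\end{prop}

\begin{proof}
Call $B\subset\Z$ {\em good} if every ergodic m.p.s.\ $(Y,\Y,m,R)$ has an ergodic distal extension $(Y',R')$ with a function $g:Y'\to\{\pm1\}$ such that $(g\circ(R')^n)_{n\in B}$ is Rademacher over $\Y$. It suffices to show that $E$ is good.

Finite sets are good. Indeed, take $R'=R\times R_\beta$, with an irrational $\beta$ for which the product is ergodic, and apply Lemma \ref{lem-copy} to $R_\beta$.

Next we show that an infinite set $B$ is good if all the sets $D_LB$ are good. Let $Y$ be ergodic. After multiplying by a rotation as above, we may assume that it is aperiodic. Take $\kappa$ and $(L_k)$ from Lemma \ref{lem-level}, and put $Y_1=Y$. Inductively choose an ergodic distal extension $Y_{k+1}$ of $Y_k$, and a function $g_k$ on $Y_{k+1}$ whose iterates along $D_{L_{k+1}}B$ are Rademacher over the $\sigma$-algebra $\Y_k$ of $Y_k$. The inverse limit $Y_\infty$ is an ergodic distal extension of $Y$, and Lemma \ref{lem-key} applies to it with $\cA_k=\Y_k$. The resulting ergodic two-point extension of $Y_\infty$ shows that $B$ is good.

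If $E$ were not good, we could therefore choose $\ell_1,\ell_2,\ldots$ successively so that none of the sets $D_{\ell_j}\cdots D_{\ell_1}E$ is good. None of them would be empty, contrary to Lemma \ref{lem-wf}.
\end{proof}

\subsection{Construction of $(X,\X,\mu,T)$ for sets of zero Banach density}

\begin{prop}\label{prop-Ban}
Let $E\subset\Z$ be infinite and of zero upper Banach density. There is an ergodic shift-invariant probability measure of zero entropy on $\{\pm1\}^\Z$ under which the coordinates $(\omega(n))_{n\in E}$ are Rademacher.
\end{prop}

\begin{proof}
Let $\sigma$ be the shift, and write $\omega_I=\prod_{n\in I}\omega(n)$. Let $\mathcal M$ be the set of invariant probability measures $\nu$ with $\int\omega_I\,d\nu=0$ for all finite non-empty $I\subset E$. It is compact and metrizable, and it contains the uniform Bernoulli measure. Entropy is upper semicontinuous on $\mathcal M$, and the ergodic measures form a $G_\delta$ set. By Baire's theorem it is enough to approximate each $\nu\in\mathcal M$ by ergodic measures $\nu_L\in\mathcal M$ whose entropies tend to $0$.

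Let $s(L)$ be the largest number of elements of $E$ among $L$ consecutive integers. Then $s(L)\to\infty$ and $s(L)=o(L)$, so $K_L=\sum_{i=0}^{s(L)}\binom Li=e^{o(L)}$. By Carath\'eodory's theorem there is a probability measure $\rho$ on $\{\pm1\}^{[0,L)}$, supported on at most $K_L$ words, such that
\begin{equation}\label{car}
\int\omega_I\,d\rho=\int\omega_I\,d\nu\quad\text{for all } I\subset[0,L)\text{ with }|I|\le s(L).
\end{equation}
Let $\widetilde\rho$ be the measure under which the blocks $\omega|_{[jL,(j+1)L)}$, $j\in\Z$, are independent with distribution $\rho$. Put $\nu_L=\frac1L\sum_{t=0}^{L-1}\sigma^t_*\widetilde\rho$. This measure is invariant and ergodic, and its entropy is $H(\rho)/L\le(\log K_L)/L$, which tends to $0$.

Let $I\subset E$ be finite and non-empty, and let $t\in\Z$. The blocks cut $I+t$ into non-empty pieces. Each piece is a translate of a subset of $E$ and has at most $s(L)$ elements. By independence of the blocks and \eqref{car}, $\int\omega_{I+t}\,d\widetilde\rho=0$. So $\nu_L\in\mathcal M$.

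Finally, fix any finite $I\subset\Z$. For large $L$ we have $|I|\le s(L)$, and $I+t$ lies in a single block for all but at most ${\rm diam}\,I$ values of $t\in[0,L)$. By \eqref{car}, $\int\omega_I\,d\nu_L\to\int\omega_I\,d\nu$. Thus $\nu_L\to\nu$.
\end{proof}

\subsection{Entropy of distal systems along cubes}

\begin{lem}\label{lem-cube}
Let $(X,\X,\mu,T)$ be distal. For every superincreasing $h$ and every finite partition $\xi$ we have $H(\xi_T^{Q_k(h)})=o(2^k)$ as $k\to\infty$.
\end{lem}

\begin{proof}
We argue by transfinite induction along the tower. The statement is clear for a point. Since
$$H(\xi_T^Q)\le H(\eta_T^Q)+|Q|\,H(\xi|\eta),$$
it is enough to check it for an increasing sequence of finite partitions generating $\X$. In particular it passes to inverse limits.

Assume it for $(Y,\Y,m,R)$, and let $T(y,z)=(Ry,\gamma(y)z)$ on $(Y\times Z,m\times\nu)$. Here $Z$ is a compact metric space, and $\gamma$ takes values in a compact group $G$ of $\nu$-preserving isometries. Write $T^n(y,z)=(R^ny,\gamma_n(y)z)$. By the preceding paragraph, subadditivity of entropy and the assumption on $Y$, we may suppose that $\xi$ is a partition of $Z$ whose cells have $\nu$-null boundaries.

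Let $0<\ep<\frac12$. Choose $\delta>0$ so that the set of $z$ whose $\delta$-ball meets two cells of $\xi$ has measure less than $\ep$. Take finite partitions $\beta$ of $Z$ and $\beta'$ of $G$ into sets of diameter less than $\delta/2$, using the uniform metric on $G$. Fix $r$ with $\log|\beta|\le\ep2^r$. Let $\eta$ be the finite partition of $Y$ that records the $\beta'$-cells of $\gamma_n(y)$ for $n\in Q_r(h)$.

For each such $n$, the atom of $\eta\vee\beta$ containing $(y,z)$ determines $\gamma_n(y)z$ up to distance less than $\delta$. So it determines the $\xi$-cell of this point with probability of error less than $\ep$. By Fano's inequality,
$$H(\xi_T^{Q_r(h)}|\eta)\le\log|\beta|+\sum_{n\in Q_r(h)}H(T^{-n}\xi|\eta\vee\beta)\le2^r\ep',$$
where $\ep'=\ep+\ep\log|\xi|-\ep\log\ep-(1-\ep)\log(1-\ep)$.

For $k>r$ we have $Q_k(h)=Q_r(h)+Q_{k-r}(h')$, where $h'=(h_{r+i})_{i\ge1}$. Therefore
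$$H(\xi_T^{Q_k(h)})\le H(\eta_R^{Q_{k-r}(h')})+2^{k-r}\cdot2^r\ep'=o(2^k)+2^k\ep'.$$
Since $\ep'\to0$ as $\ep\to0$, the induction is finished.
\end{proof}

\subsection{End of the proof}
In cases (2) and (3) of Theorem \ref{thm-seq}, the set $E_0=p_1(\N)\cup p_2(\N)\cup\{0\}$ is respectively scattered (by Lemma \ref{lem-union}) or of zero upper Banach density. Its complement is infinite, so it contains an infinite thin set $E'$. The set $E=E_0\cup E'$ is of the same kind as $E_0$. Apply Proposition \ref{prop-scat} or Proposition \ref{prop-Ban} to $E$, and then Lemma \ref{lem-S} with $E^1=E^2=E$.

For the converse let $p_1=p_2$ have range $E$. Since $p_1$ is injective, the hypothesis of Lemma \ref{lem-ent} holds with $W_j=V_j$ whenever the $V_j$ are finite sets, $|V_j|\to\infty$, and $E$ contains infinitely many translates of each $V_j$.

Suppose that $E$ is not scattered, as witnessed by a superincreasing $h$. Take $V_j=Q_j(h)$. For $k>j$ the set $Q_k(h)$ contains $2^{k-j}$ translates of $V_j$, so $E$ contains infinitely many. For distal $T,S$, Lemma \ref{lem-cube} gives $H(\xi_T^{V_j})+H(\xi_S^{V_j})=o(|V_j|)$.

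Suppose that $E$ has upper Banach density $\delta>0$. For each $j$, infinitely many intervals of length $j$ contain at least $\delta j/2$ elements of $E$. So $E$ contains infinitely many translates of some $V_j\subset[0,j)$ with $|V_j|\ge\delta j/2$. For $T,S$ of zero entropy we get $H(\xi_T^{V_j})+H(\xi_S^{V_j})=o(j)=o(|V_j|)$.

In both cases the set $F$ of Lemma \ref{lem-ent} has the required property. \qed

\end{document}
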